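# A short proof of Trapman's growth theorem for long-range percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trapman identified three regimes for the growth of graph-distance balls in long-range percolation on $\mathbb Z^d$: infinite, exponential and subexponential. We give a short proof of the full theorem. It uses no block renormalisation and no information about clusters in finite boxes. As by-products, we obtain a necessary and sufficient condition for exponential growth and show that the growth rate exists almost surely.

## 1. Introduction

Let $\lambda:[1,\infty)\to(0,\infty)$ be nonincreasing, and let $\|\cdot\|$ be the sup norm. Under $\mathbb P_t$, each pair $\{x,y\}$ of distinct points of $\mathbb Z^d$ is an open edge with probability $1-e^{-t\lambda(\|x-y\|)}$, independently of the other pairs. The model of interest is $\mathbb P=\mathbb P_1$. The union of independent graphs with laws $\mathbb P_s$ and $\mathbb P_t$ has law $\mathbb P_{s+t}$.

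Let $B_k(x)$ be the set of vertices within graph distance $k$ of $x$, and put $B_k=B_k(0)$. We write $B_k^G$ when the graph $G$ must be specified. Set $b_k=\mathbb E|B_k|$, and $R_*=\lim b_k^{1/k}$ when the limit exists.

We assume throughout that the model percolates: the cluster of $0$ is infinite with probability $\theta>0$. The infinite cluster is almost surely unique and is denoted by $\mathcal C_\infty$.

**Theorem 1** (Trapman [14, Theorem 1.1]). *Suppose that $\lambda(r)=r^{-\beta}L(r)$, where $\beta>0$ and $L$ is slowly varying.*

**(a)** *If $\beta<d$, or if $\beta=d$ and $\int_1^\infty L(r)r^{-1}\,dr=\infty$, then $|B_1|=\infty$ almost surely. In particular $R_*=\infty$.*

**(b)** *Suppose that $\beta=d$, that $L$ is nonincreasing on $[K,\infty)$ for some $K>1$, and that*
$$\int_1^\infty\frac{L(r)}r\,dr<\infty,\qquad \int_K^\infty\frac{-\log L(r)}{r\log^2r}\,dr<\infty. \tag{1}$$
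*Then there are constants $1<a_1\le a_2<\infty$ such that*
$$\lim_{k\to\infty}\mathbb P\bigl(a_1<|B_k|^{1/k}<a_2\bigm|0\in\mathcal C_\infty\bigr)=1.$$
*Moreover, $1<\liminf b_k^{1/k}\le\limsup b_k^{1/k}<\infty$.*

**(c)** *If $\beta>d$, then $|B_k|^{1/k}\to1$ almost surely, and $R_*=1$.*

### Previous work

The difficult statement is the lower bound in (b), and we know of no earlier proof other than Trapman's. That proof builds a hierarchy of blocks and defines good vertices recursively within it. Its base case is Biskup's theorem that large boxes contain clusters of positive density [5, Theorem 3.2 and Corollary 3.3], which rests on further renormalisation arguments going back to Berger [4]. The recent results of Moreno Alonso and Komjáthy [12] on such clusters also use renormalisation.

Chatterjee and Dey [7] proved an analogue of (b) for long-range first-passage percolation. In that model all vertices are connected, so the problem of the base case does not arise.

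Trapman deduces (c) from a quantitative estimate on $\mathbb P(x\in B_k)$, proved by induction ([14, Theorem 1.2]; see also [6, Theorem 3.1]). We neither use nor reprove that estimate.

### What is new

Sections 2 and 3 contain a complete proof of Theorem 1.

For (b), we keep Trapman's idea that doubling the radius nearly squares the volume. The new point is that **this step can be proved without knowing where in $\mathbb Z^d$ the ball lies** (Lemma 5). Given a ball with $m$ vertices, we sprinkle in new edges of length at least $m^4$. Their far ends are so spread out that the balls grown from them rarely collide. The iteration can therefore start from the trivial fact that $|B_m|\ge m$ in an infinite cluster. This removes both the block hierarchy and the finite-box theorem.

For (c), we take $k$th roots in a single first-moment inequality, so no induction is needed.

The method also gives more. Put $\Lambda=\sum_{z\ne0}\lambda(\|z\|)$. When $\Lambda<\infty$, let $\xi$ be a random vector with $\Pr(\xi=z)=\lambda(\|z\|)/\Lambda$ for $z\ne0$, and put $\tau(r)=\Pr(\|\xi\|\ge r)$.

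**Theorem 2.** *Suppose that $\Lambda<\infty$; regular variation is not assumed. Then $R_*$ exists, and $|B_k|^{1/k}\to R_*$ almost surely on $\{0\in\mathcal C_\infty\}$. Moreover, $R_*>1$ if and only if*
$$\int_2^\infty\frac{\log(1/\tau(r))}{r\log^2r}\,dr<\infty. \tag{2}$$

This answers two questions in [14, Section 2]: $R_*$ exists in case (b), and the second condition in (1) cannot be dropped. For Bernoulli percolation on locally finite quasi-transitive graphs, the equality of the almost sure and expected growth rates is due to Hutchcroft [11, Theorem 1.5]. Theorem 2 is completed in Section 4, which is not needed for Theorem 1.

### Standard facts used

Besides elementary probability, we use only the following.

- The infinite cluster is almost surely unique [1, 9]. This is already part of the formulation of Theorem 1.
- Translation-invariant events have probability $0$ or $1$.
- The BK inequality [3]: given finitely many events of the form $\{y\in B_k(x)\}$, the probability that they are realised by edge-disjoint paths is at most the product of their probabilities. This follows from the version for finitely many edges by exhausting $\mathbb Z^d$ with boxes.
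- A slowly varying function satisfies $L(r)=r^{o(1)}$.

## 2. Parts (a) and (c), and the upper bound in (b)

Since $\lambda$ is monotone, $\Lambda<\infty$ if and only if $\int_1^\infty r^{d-1}\lambda(r)\,dr<\infty$. So $\Lambda$ is infinite in case (a) and finite in cases (b) and (c).

**Proof of (a).** Since $1-e^{-u}\ge\frac12\min(u,1)$, the probabilities of the edges at $0$ have infinite sum. By the second Borel–Cantelli lemma, $|B_1|=\infty$ almost surely. ∎

From now on, assume $\Lambda<\infty$. Then $b_1\le1+\Lambda$. Splitting a shortest path after at most $k$ steps and applying BK gives $b_{k+l}\le b_kb_l$. Hence $R_*$ exists, and
$$R_*=\inf_{k\ge1}b_k^{1/k}\in[1,1+\Lambda]. \tag{3}$$
For $c>R_*$, Markov's inequality shows that $\mathbb P(|B_k|\ge c^k)$ is summable in $k$. By Borel–Cantelli,
$$\limsup_{k\to\infty}|B_k|^{1/k}\le R_*\quad\text{almost surely.} \tag{4}$$

The next lemma uses Trapman's device of splitting a path at a long edge.

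**Lemma 3.** *Suppose that $R_*>1$, and put $\rho=R_*^{1/(2d)}$. There is $k_0\ge1$ such that*
$$b_k\le2\Lambda\,\tau(\rho^k)\sum_{i+j=k-1}b_ib_j\qquad\text{for all }k\ge k_0.$$

*Proof.* Let $x\in B_k$ with $\|x\|>k\rho^k$. A shortest path from $0$ to $x$ contains an edge $(u,v)$ with $\|v-u\|\ge\rho^k$. So for some $i+j=k-1$, the events $\{u\in B_i\}$, $\{uv\text{ is open}\}$ and $\{x\in B_j(v)\}$ are realised edge-disjointly. Applying BK and summing over $x$, then $v$, then $u$, we get
$$b_k\le(2k\rho^k+1)^d+\Lambda\,\tau(\rho^k)\sum_{i+j=k-1}b_ib_j.$$
The first term is at most $(3k)^dR_*^{k/2}$. By (3), this is at most $b_k/2$ for large $k$. ∎

**Proof of (c).** Fix $0<s<\beta-d$, so that $\tau(r)\le r^{-s}$ for large $r$. Suppose that $R_*>1$. For each $c>R_*$ we have $b_i=O(c^i)$, so Lemma 3 gives $b_k=O(k\rho^{-sk}c^k)$. Taking $k$th roots and letting $c\downarrow R_*$ gives $R_*\le\rho^{-s}R_*$, a contradiction. Thus $R_*=1$, and (4) gives $|B_k|^{1/k}\to1$ almost surely. ∎

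## 3. The lower bound in (b)

We first check that the hypotheses of (b) imply (2). For $r\ge1$, the interval $[r,2r]$ contains at least $r/2$ integers, so at least $r^d$ lattice points satisfy $r\le\|z\|\le2r$. Hence
$$\Lambda\tau(r)\ge r^d\lambda(2r)=2^{-d}L(2r),$$
and (2) follows from (1). The function $L$ plays no further role.

We also note that $\Lambda\ge n\lambda(n)$ for every integer $n\ge1$, so
$$\Pr(\xi=z)\le1/\|z\|. \tag{5}$$

### The exploration

Fix integers $k\ge0$ and $m\ge1$, and an enumeration $z_1,z_2,\dots$ of $\mathbb Z^d\setminus\{0\}$. The *exploration from $y$* is breadth-first search, limited to depth $k$ and to $m$ vertices.

In detail, initially only $y$ is found. Found vertices of depth less than $k$ are processed in the order in which they were found. To process $x$, test the edges $\{x,x+z_i\}$ in order, skipping those whose other endpoint is already found. When a tested edge is open, its other endpoint becomes found. Stop as soon as $m$ vertices have been found, or when nothing is left to process.

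The output is a tree $T$ rooted at $y$, of depth at most $k$. It has two properties.

- **(E1)** $T$ has $m$ vertices if and only if $|B_k(y)|\ge m$.
- **(E2)** $T$ determines every test and its result. So the event that the output is a given tree $T$ says exactly that the edges of $T$ are open and that a certain set of other edges, each with an endpoint in $T$, are closed.

### Reserving edges for sprinkling

We are not told that $\mathbb P_{1-\varepsilon}$ percolates. However, an exploration of $m$ vertices is insensitive to a change of order $m^{-1/2}$ in the parameter. This principle goes back to Newman [13]; see [8, 10] for versions based on entropy. We give a direct proof.

**Lemma 4.** *For $0<\varepsilon<1$,*
$$\mathbb P_{1-\varepsilon}(|B_k|\ge m)\ge(1-\varepsilon^2)^{m-1}\,\mathbb P(|B_k|\ge m)^2.$$

*Proof.* Let $T$ be a possible output, with $m$ vertices, of the exploration from $0$. Write $\lambda_e=\lambda(\|x-y\|)$ for $e=\{x,y\}$. By (E2), the probability of this output under $\mathbb P_t$ is
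$$\pi_t(T)=e^{-tW}\prod_{e\in T}(1-e^{-t\lambda_e})=e^{-tW'}\prod_{e\in T}2\sinh(t\lambda_e/2),$$
where $W$ and $W'$ are finite and do not depend on $t$. For $u>0$,
$$\sinh((1-\varepsilon)u)\sinh((1+\varepsilon)u)=\sinh^2u-\sinh^2(\varepsilon u)\ge(1-\varepsilon^2)\sinh^2u.$$
Since $T$ has $m-1$ edges, it follows that
$$(1-\varepsilon^2)^{(m-1)/2}\,\pi_1(T)\le\sqrt{\pi_{1-\varepsilon}(T)\,\pi_{1+\varepsilon}(T)}.$$
Sum over the countably many such $T$. The lemma follows from Cauchy–Schwarz, (E1), and $\sum_T\pi_{1+\varepsilon}(T)\le1$. ∎

### Doubling the radius nearly squares the volume

Put $\kappa=1-e^{-\Lambda/2}\in(0,1)$.

**Lemma 5.** *Let $G$ and $H$ be independent graphs with laws $\mathbb P_t$ and $\mathbb P_\varepsilon$, where $0<\varepsilon\le1$. Let $A=\{|B_k^G|\ge m\}$ and $q=\Pr(A)$. If*
$$0<N\le\tfrac14\,\kappa\,\varepsilon\,q\,m\,\tau(m^4),$$
*then*
$$\Pr\bigl(|B_{2k+1}^{G\cup H}|\ge Nm\bigm|A\bigr)\ge1-2/N.$$

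*Proof.* We may assume $N\ge2$. Generate $H$ as follows. Each vertex $x$ independently throws a Poisson$(\varepsilon\Lambda/2)$ number of arrows, which land at independent copies of $x+\xi$. An edge is open if it carries an arrow in either direction. This gives the law $\mathbb P_\varepsilon$. By concavity, each vertex throws at least one arrow with probability $1-e^{-\varepsilon\Lambda/2}\ge\kappa\varepsilon$.

Explore $G$ from $0$. On $A$, this finds $m$ vertices $x_1,\dots,x_m$. We now make $m$ trials in turn. At trial $i$, let $U$ be the set of vertices found by all explorations so far, so that $|U|\le m^2$. If $x_i$ throws an arrow, and its first arrow lands at some $y\notin U$, explore from $y$ in the graph $G-U$ obtained by deleting $U$. The trial *succeeds* if this exploration takes place and finds $m$ vertices.

Successful trials produce disjoint $m$-element subsets of $B_{2k+1}^{G\cup H}$. So it suffices to have at least $N$ successes.

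Condition on the history before trial $i$, meaning the outputs of the earlier explorations and the first arrows, if any, of $x_1,\dots,x_{i-1}$. By (E2), the edges of $G-U$ and the arrows from $x_i$ are still independent and have their original laws.

Let $G'$ be an independent copy of $G$, and let $S(y)$ be the set of vertices found by exploring $G'$ from $y$. With $U$ fixed, put $h(y)=\Pr(S(y)\cap U\ne\emptyset)$. By translation invariance,
$$\sum_yh(y)\le\sum_{u\in U}\sum_y\Pr(u-y\in S(0))=|U|\,\mathbb E|S(0)|\le m^3. \tag{6}$$

If $S(y)$ has $m$ elements and misses $U$, then its exploration tree lies in $G'-U$. In that case, by (E1), the exploration from $y$ in $G'-U$ also finds $m$ vertices. Therefore, given that the first arrow lands at $y$, the trial succeeds with probability at least $q-h(y)$. This bound also holds for $y\in U$, where $h(y)=1$.

Count only arrows of length at least $m^4$. By (5) and (6), the conditional probability of success is at least
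$$\kappa\varepsilon\sum_{\|z\|\ge m^4}\Pr(\xi=z)\bigl(q-h(x_i+z)\bigr)\ge\kappa\varepsilon\Bigl(q\,\tau(m^4)-\frac1m\Bigr)\ge\frac{4N-1}m\ge\frac{2N}m.$$
Given $A$, the number of successes thus dominates a binomial variable with mean $2N$. By Chebyshev's inequality, it is less than $N$ with probability at most $2/N$. ∎

### Iteration

**Proposition 6.** *Assume (2), and fix $\delta>0$. The following holds for all sufficiently large $m$. Let $k\ge0$ and $0<\varepsilon<1$, put $q=\mathbb P_{1-\varepsilon}(|B_k|\ge m)$, and suppose that*
$$a:=\varepsilon\,q\,m^{1-\delta}\ge5.$$
*Then, $\mathbb P$-almost surely on $\{0\in\mathcal C_\infty\}$, there is a finite $Y$ such that*
$$|B_{2^j(k+1)+Y}|\ge a^{2^j}\quad\text{for all large }j.$$

*Proof.* **Choice of parameters.** For $j\ge0$, put $r_j=m^{4\cdot2^j}$ and $\gamma_j=2^{-j-4}\kappa\,\tau(r_j)\in(0,1)$. We have
$$\int_{r_j}^{r_{j+1}}\frac{dr}{r\log^2r}=\frac{2^{-j}}{8\log m}.$$
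Since $\tau$ is nonincreasing, (2) gives, as $m\to\infty$,
$$\sum_{j\ge0}2^{-j}\log\frac1{\gamma_j}\le O(1)+8\log m\int_{m^4}^\infty\frac{\log(1/\tau(r))}{r\log^2r}\,dr=o(\log m).$$
Take $m$ so large that $\prod_{j\ge0}\gamma_j^{2^{-j}}\ge m^{-\delta}$. This requirement does not involve $k$ or $\varepsilon$. Define
$$m_0=m,\qquad N_j=\varepsilon q\gamma_jm_j,\qquad m_{j+1}=\lceil N_jm_j\rceil.$$
Since $N_j\le m_j$, we have $m_{j+1}\le m_j^2$, and so $m_j^4\le r_j$. Also $N_{j+1}\ge\gamma_{j+1}N_j^2$, so by induction
$$m_j\ge N_j\ge\Bigl(\varepsilon qm\prod_{i=0}^j\gamma_i^{2^{-i}}\Bigr)^{2^j}\ge a^{2^j}. \tag{7}$$
As $a\ge5$, it follows that $\sum_j2/N_j\le1/2$.

**Sprinkling.** Take independent graphs $G_0,H_0,H_1,\dots$, where $G_0$ has law $\mathbb P_{1-\varepsilon}$ and $H_j$ has law $\mathbb P_{2^{-j-1}\varepsilon}$. Put $G_{j+1}=G_j\cup H_j$. Then $\bigcup_jG_j$ has law $\mathbb P$. Let $k_j=2^j(k+1)-1$, so that $k_{j+1}=2k_j+1$, and let
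$$A_j=\{|B_{k_j}^{G_j}|\ge m_j\}.$$
We have $\Pr(A_0)=q$. Whenever $\Pr(A_j)\ge q/2$,
$$\tfrac14\,\kappa\,(2^{-j-1}\varepsilon)\,\Pr(A_j)\,m_j\,\tau(m_j^4)\ge N_j,$$
and Lemma 5, applied to $G_j$ and $H_j$, gives $\Pr(A_{j+1}\mid A_j)\ge1-2/N_j$. By induction, this bound holds for every $j$, and $\Pr(A_j)\ge q\prod_{i<j}(1-2/N_i)\ge q/2$. Hence, for large $J$,
$$\Pr\Bigl(\bigcap_{j\ge J}A_j\Bigr)\ge\frac q2-\sum_{j\ge J}\frac2{N_j}>0.$$

**Conclusion.** Call a vertex $x$ *fast* if $|B_{2^j(k+1)}(x)|\ge a^{2^j}$ for all large $j$. By (7) and the last display, $0$ is fast with positive $\mathbb P$-probability. The existence of a fast vertex is a translation-invariant event, so it has probability one. Every fast vertex lies in the unique infinite cluster. On $\{0\in\mathcal C_\infty\}$, take $Y$ to be the graph distance from $0$ to a fast vertex. ∎

**Proof of (b).** Take $\delta=1/4$, $k=m$ and $\varepsilon=m^{-1/2}$. Since $\mathbb P(|B_m|\ge m)\ge\theta$, Lemma 4 gives
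$$q\ge(1-1/m)^{m-1}\theta^2\ge\theta^2/e.$$
Thus $a\ge\theta^2m^{1/4}/e$. Fix $m$ large enough that $a\ge5$ and Proposition 6 applies.

For large $n$, choose $j$ with $2^j(m+1)\le n-Y<2^{j+1}(m+1)$. Then $|B_n|\ge5^{(n-Y)/(2m+2)}$. Together with (3) and (4), this shows that almost surely on $\{0\in\mathcal C_\infty\}$,
$$1<5^{1/(2m+2)}\le\liminf_{n\to\infty}|B_n|^{1/n}\le\limsup_{n\to\infty}|B_n|^{1/n}\le R_*\le1+\Lambda.$$
Both assertions of (b) follow, with any $a_1\in(1,5^{1/(2m+2)})$ and any $a_2>1+\Lambda$. ∎

This completes the proof of Theorem 1.

## 4. By-products: proof of Theorem 2

We have already shown that $R_*$ exists and that (2) implies $R_*>1$, without using regular variation. If $R_*=1$, almost sure convergence follows from (4). So assume $R_*>1$. We must prove (2) and the almost sure lower bound.

**Necessity of (2).** Let $F(u)=\sum_{k\ge0}b_ku^k$. By (3), $F$ increases continuously from $1$ to $\infty$ on $[0,1/R_*)$. For $n\ge1$, define $u_n\in(0,1)$ by $F(u_n)=4^n$. With $\rho$ and $k_0$ as in Lemma 3,
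$$b_ku_n^k\le2\Lambda\,\tau(\rho^k)\,16^n\qquad(k\ge k_0).$$
Let $\ell=\ell_n$ be the least $k\ge k_0$ for which the right side is at most $1/4$, and put $v=2^{1/\ell}u_n$. Then $b_\ell v^\ell\le1/2$. Since $b_{h\ell+i}\le b_\ell^hb_i$,
$$F(v)\le2\sum_{i<\ell}b_iv^i\le4F(u_n)=F(u_{n+1}).$$
So $u_{n+1}\ge2^{1/\ell_n}u_n$. As the $u_n$ are bounded,
$$\infty>\sum_{n\ge1}\frac1{\ell_n}=\sum_{k\ge k_0}\frac{\#\{n:\ell_n\le k\}}{k(k+1)}.$$
By the definition of $\ell_n$, the numerator is at least $\log_{16}\bigl(1/(8\Lambda\tau(\rho^k))\bigr)-1$. Therefore $\sum_kk^{-2}\log(1/\tau(\rho^k))<\infty$. Splitting the integral in (2) at the points $\rho^k$ and using the monotonicity of $\tau$ proves (2).

**Almost sure convergence.** Proposition 6 is now available. Fix $0<\delta<1/4$. For large $k$, put $\varepsilon=1/(k+1)$, and let $X$ have the law of $|B_k|$ under $\mathbb P_{1-\varepsilon}$.

By concavity, $\mathbb P_{1-\varepsilon}$ dominates the graph obtained from $\mathbb P$ by deleting each edge independently with probability $\varepsilon$. Hence $\mathbb EX\ge(1-\varepsilon)^kb_k\ge b_k/e$.

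If $x,y\in B_k$, a breadth-first spanning tree of $B_k$ contains a vertex joined to $0$, $x$ and $y$ by edge-disjoint paths of length at most $k$. So BK gives the tree-graph bound $\mathbb EX^2\le b_k^3$, as in [2]. It follows that
$$\sum_{1\le m\le b_k^3}\Pr(X\ge m)\ge\mathbb EX-\frac{\mathbb EX^2}{b_k^3}\ge\frac{b_k}e-1.$$
Since $\sum_{m\le b_k^3}1/m=O(k)$, some $m\le b_k^3$ satisfies $m\Pr(X\ge m)\ge R_*^{k+o(k)}$. This $m$ tends to infinity with $k$. For all large $k$, the parameter $a$ of Proposition 6 then satisfies
$$a\ge R_*^{(1-3\delta)k+o(k)}\ge R_*^{(1-4\delta)(k+1)}\ge5.$$

Fix a large integer $M$, and apply the proposition to each $k$ with $M\le k+1<2M$. Almost surely on $\{0\in\mathcal C_\infty\}$, we obtain a finite $Y$ such that $|B_{s+Y}|\ge R_*^{(1-4\delta)s}$ for all large $s$ in the set
$$\{2^j\ell:\ j\ge0,\ M\le\ell<2M\}.$$
Consecutive elements of this set have ratio at most $1+1/M$. Hence
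$$\liminf_{n\to\infty}|B_n|^{1/n}\ge R_*^{(1-4\delta)M/(M+1)}.$$
Let $M\to\infty$, then let $\delta\downarrow0$ along a sequence, and combine with (4). ∎

**Example.** Following [14, Section 2], take $L(r)=c\exp\bigl(-\log r/\log(1+\log r)\bigr)$, extended continuously to $r=1$, and $\lambda(r)=r^{-d}L(r)$. For $d\ge2$ and large $c$, the nearest-neighbour edges already percolate. All hypotheses of (b) hold except the second condition in (1).

Since $L$ is decreasing and $\sum_n\sqrt{L(n)}/n<\infty$, we have $\tau(r)=O(\sqrt{L(r)})$. Thus (2) fails, because
$$\int_2^\infty\frac{dr}{r\log r\,\log(1+\log r)}=\infty.$$
By Theorem 2, $R_*=1$. So the second condition in (1) cannot be omitted from Theorem 1(b).
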